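\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}

\title[A short proof of prevalent uniqueness]{A short proof of prevalent uniqueness in ergodic optimisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
I.~D.~Morris proved that a prevalent function has a unique maximising measure, for every continuous transformation of a compact metric space $X$ and in every complete metric linear space which embeds densely and continuously in $C(X)$. We give a short proof which involves no differentiation. It rests on the fact that a function on the real line has at most one strict global minimum.
\end{abstract}
\maketitle

Ergodic optimisation is concerned with the \emph{maximising measures} of a function on the phase space of a dynamical system, meaning the invariant probability measures against which the integral of that function is greatest. A particular function can have many of them: for a constant, every invariant measure qualifies. For a typical function, however, there is only one. When ``typical'' is understood in the sense of Baire category this goes back to work including that of Contreras, Lopes and Thieullen \cite{CoLoTh01}, and it was proved for a very general class of function spaces by O.~Jenkinson \cite{Je06}.

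This note concerns the probabilistic meaning of ``typical'' introduced by Christensen \cite{Ch72} and by Hunt, Sauer and Yorke \cite{HuSaYo92}. Let $\mathfrak{X}$ be a real topological vector space whose topology is given by a complete metric. A Borel set $E\subseteq\mathfrak{X}$ is \emph{shy} if some compactly supported Borel probability measure on $\mathfrak{X}$ vanishes on every translate of $E$, and a set is \emph{prevalent} if its complement is contained in a shy Borel set. A countable union of shy Borel sets is shy \cite[\S2]{HuSaYo92}.

J.~Bochi and Y.~Zhang asked in \cite[\S6]{BoZh16} whether uniqueness of the maximising measure is prevalent, and I.~D.~Morris showed that it is \cite{Mo20,Mo21}. The proof in \cite{Mo20} computes the one-sided directional derivatives of the maximum ergodic average and then uses the almost everywhere differentiability of convex or Lipschitz functions. Jenkinson, Li, Liao and Zhang \cite[Theorem 4]{JeLiLiZh25} have since given a shorter proof for separable Fr\'echet spaces. It identifies uniqueness with Gateaux differentiability and invokes Christensen's infinite-dimensional version of Rademacher's theorem \cite{Ch73}. Our purpose is to show that a single elementary inequality can take the place of all of this analysis. Neither separability nor local convexity will be assumed.

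We need little notation. Let $T$ be a continuous transformation of a nonempty compact metric space $X$, let $\mathcal{M}_T$ be its set of invariant Borel probability measures, and let $C(X)$ be the separable Banach space of continuous real functions on $X$ with the uniform norm $|\cdot|_\infty$. For $f\in C(X)$ put
\[\beta(f):=\sup_{\mu\in\mathcal{M}_T}\int f\,d\mu,\]
and write $\mathcal{M}_{\max}(f)$ for the set of measures attaining the supremum. This set is nonempty, since $\mathcal{M}_T$ is nonempty and weak-* compact. It is immediate from the definition that $|\beta(f)-\beta(g)|\leq|f-g|_\infty$.

The result to be proved is \cite[Theorem 1]{Mo20}. We make explicit the requirement that the embedding in $C(X)$ be continuous. It is left unstated in \cite{Mo20}, but it is part of the theorem as quoted in \cite{JeLiLiZh25}, and we show below that the statement is false without it.

\begin{theorem}[Morris]\label{th:main}
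Let $T$ be a continuous transformation of a nonempty compact metric space $X$. Suppose that $\mathfrak{X}$ is a dense linear subspace of $C(X)$ which carries a complete metric $d$ making translation, scalar multiplication and the inclusion $\mathfrak{X}\to C(X)$ continuous. Then
\begin{equation}\label{eq:unique}
\left\{f\in\mathfrak{X}\colon \mathcal{M}_{\max}(f)\text{ is a singleton}\right\}
\end{equation}
is a prevalent subset of $\mathfrak{X}$.
\end{theorem}

\begin{proof}
Choose a sequence $(g_n)_{n=1}^\infty$ in $\mathfrak{X}$ which is dense in $C(X)$, and define
\[E_n:=\left\{f\in\mathfrak{X}\colon \beta(f+tg_n)\geq\beta(f)+|t|\text{ for all }t\in\mathbb{R}\right\}.\]
These sets are closed, because $\beta$ is continuous.

Our first claim is that for each $f\in\mathfrak{X}$ there is at most one $t\in\mathbb{R}$ such that $f+tg_n\in E_n$. Indeed, if $s$ and $t$ both have this property then
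\[\beta(f+sg_n)\geq\beta(f+tg_n)+|s-t|\geq\beta(f+sg_n)+2|s-t|,\]
and so $s=t$.

Our second claim is that if $f\in\mathfrak{X}$ has two distinct maximising measures $\mu$ and $\nu$, then $f$ belongs to some $E_n$. Take $h\in C(X)$ with $\int h\,d\mu\neq\int h\,d\nu$. After rescaling $h$ and adding a constant we may suppose that these integrals are $2$ and $-2$ respectively. For any $n$ with $|g_n-h|_\infty<1$ we have $\int g_n\,d\mu>1$ and $\int g_n\,d\nu<-1$. Integrating $f+tg_n$ against $\mu$ and against $\nu$ therefore gives
\[\beta(f+tg_n)\geq\beta(f)+\max\left\{t\int g_n\,d\mu,\ t\int g_n\,d\nu\right\}\geq\beta(f)+|t|\]
for all $t\in\mathbb{R}$, as claimed.

By the first claim, the image of Lebesgue measure on $[0,1]$ under $t\mapsto tg_n$ vanishes on every translate of $E_n$. Thus each $E_n$ is shy, and so is $\bigcup_n E_n$. By the second claim this union contains the complement of \eqref{eq:unique}.
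\end{proof}

Like Morris, we have treated $\mathfrak{X}$ as a topological vector space and used the standard fact about countable unions of shy sets. A reader who prefers to quote nothing about prevalence may replace the last paragraph of the proof by the following construction. It is a discrete form of the usual proof of that fact, and its counting step is the one in the isolation lemma of \cite{MuVaVa87}. Of the vector space operations it requires only that the individual maps $f\mapsto f+g$ and $t\mapsto tg$ be continuous, so it also proves Theorem \ref{th:main} under that weaker reading of the hypotheses.

Choose inductively sets $A_n\subset\mathbb{R}$ of cardinality $2^n$, so close to zero that $d(u,u+tg_n)\leq2^{-n}$ for all $t\in A_n$ and all $u$ in the finite set $\sum_{k<n}A_kg_k$. By completeness the series $S(a):=\sum_n a_ng_n$ converges in $\mathfrak{X}$, uniformly for $a$ in the compact space $\prod_nA_n$, and so $S$ is continuous. Let $m$ be the image under $S$ of the product of the uniform measures; it has compact support. Fix $f\in\mathfrak{X}$. Since translations are continuous, $S(a)-a_ng_n$ does not depend on $a_n$. Hence, by the first claim, once the other coordinates are fixed at most one value of $a_n$ puts $f+S(a)$ in $E_n$. Fubini's theorem gives $m(E_n-f)\leq2^{-n}$, and by the Borel--Cantelli lemma $m$ vanishes on every translate of $\limsup_nE_n$. This last set contains the complement of \eqref{eq:unique}, because in the second claim infinitely many $n$ satisfy $|g_n-h|_\infty<1$.

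To see that continuity of the inclusion cannot be omitted, let $T$ be the identity on $X=[0,1]^{\mathbb{N}}$, and let $\mathfrak{X}$ consist of the continuous functions which depend on only finitely many coordinates. This space is dense in $C(X)$ by the Stone--Weierstrass theorem. It has the cardinality of the continuum and contains the linearly independent functions $x\mapsto e^{cx_1}$, $c\in\mathbb{R}$, so its algebraic dimension is that of the continuum. The same is true of $\ell^2$, and transferring the norm of $\ell^2$ by a linear bijection makes $\mathfrak{X}$ a separable Hilbert space. All the other hypotheses of Theorem \ref{th:main} now hold. But each $f\in\mathfrak{X}$ attains its maximum at more than one point, and the Dirac measures at those points are all maximising. The set \eqref{eq:unique} is therefore empty.

We finish by comparing the proof with its predecessors. The use of a dense sequence of directions comes from \cite{Je06}, and the use of Lebesgue measure on a segment in each direction from \cite{Mo20}. Covering an exceptional set by countably many pieces, each meeting the lines in some direction at most once, is the method of Zaj\'\i\v{c}ek's work on the points where a monotone operator is multivalued \cite{Za78}. In the familiar form of that argument the pieces are indexed by a direction together with rational thresholds which separate two slopes. The closest argument in ergodic optimisation known to us is in the appendix of \cite{JeLiLiZh25}, where it is credited to a referee. It treats the space of Lipschitz functions, and shows that the set on which the maximum averages over two disjoint Wasserstein balls agree is a Lipschitz graph.

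What this note adds is the choice of the sets $E_n$. Two distinct probability measures can be made to give a function any two prescribed integrals, so the thresholds can be absorbed into the direction. A function with two maximising measures then becomes the strict global minimum of $\beta$ on a suitable line. The inequality expressing this shows at once that $E_n$ is closed and that it meets the line only once, so we need neither a differentiability theorem nor a separate argument for measurability. We also take no limits of measures, as is done in both \cite{Mo20} and \cite{JeLiLiZh25}: compactness of $\mathcal{M}_T$ served only to ensure that maximising measures exist. The proof thus shows, for an arbitrary nonempty set of Borel probability measures on $X$, that a prevalent function has its integral maximised by at most one member of that set. In particular it applies unchanged to the group actions and multivalued systems of \cite{JeLiLiZh25} and to the constrained problems of \cite{GuMc26,MoSh22}.

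\end{document}
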